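\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=3cm,vmargin=30mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}

\begin{document}

\title[Dimension of fully degenerate loci]{The dimension of loci with fully degenerate Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 30F60, 32G15; Secondary: 37D40, 14H57}

\begin{abstract}
We prove a sharp upper bound for the dimension of the $\mathrm{GL}^+(2;\R)$-invariant loci of quadratic differentials that lie over a fixed pointed Riemann surface. It is attained by all the loci with fully degenerate Lyapunov spectrum of Grivaux and Hubert. We also construct, in every positive genus, fully degenerate loci of arbitrarily large dimension which do not come from their construction.
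\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $\mathrm{GL}^+(2;\R)$-orbit closure of quadratic differentials $(X,q)$ of genus $g$ has Lyapunov exponents $\lambda_1\geq\dots\geq\lambda_g\geq 0$, which measure the growth of classes in $\mathrm{H}^1(X,\R)$ along the Teichm\"uller flow. They are the exponents $\lambda_i^+$ of Eskin, Kontsevich and Zorich \cite{EKZ}. The locus is called \emph{fully degenerate} when all of them vanish. The first examples were cyclic covers found by Forni, Matheus and Zorich \cite{FMZ}.
\par\medskip
Grivaux and Hubert \cite{GH} proved that a locus is fully degenerate exactly when $X$ is constant on it, and that there are such loci of arbitrarily large dimension. To obtain them, they pull back a stratum of genus zero by a Belyi map, that is, a map $\pi\colon X\to\PP^1$ unramified outside $\{0,1,\infty\}$. We call the resulting loci \emph{Belyi loci}. Their theorem leaves two questions open: how large can a fully degenerate locus be, and must a large one be a Belyi locus?
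\par\medskip
Let $\cQ$ be a stratum, possibly with marked points, and let $\Sigma$ be the set of zeroes, poles and marked points. We say that a subset $R$ of $\Sigma$ is \emph{rigid} on an orbit closure $\cM\subset\cQ$ if the pointed surface $(X,R)$ is constant on $\cM$. For example, on a Belyi locus we mark the points of $R=\pi^{-1}\{0,1,\infty\}$, and this set is rigid. We prove:

\begin{theorem}\label{thm:bound}
Let $\cM$ be an orbit closure in a stratum $\cQ$ of genus $g$. Let $R$ be a rigid set which contains all the marked points, and assume that $2g-2+|R|>0$. Then
\[
\dim\cM\leq\frac{\dim\cQ}{2g-2+|R|}.
\]
Equality holds for every Belyi locus. If $\dim\cM=2$, it holds only for Belyi loci.
\end{theorem}

This gives a bound for all fully degenerate loci, with no hypothesis on their singularities.

\begin{corollary}\label{cor:bound}
Let $\cM$ be a fully degenerate orbit closure in a stratum $\cQ$ of genus $g\geq1$ with $n$ poles and no marked point. Then
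\[
\dim\cM\leq\frac{\dim\cQ}{\max(2,\,2g-2)},
\qquad\text{and}\qquad
\dim\cM\leq 3+\frac{n}{g-1}\quad\text{if } g\geq2.
\]
\end{corollary}

In every genus there are Belyi loci of arbitrarily large dimension with $\dim\cM=\dim\cQ/(2g+1)=n/(g+\frac12)$, so both estimates are asymptotically sharp for large $g$. The answer to the second question is negative:

\begin{theorem}\label{thm:new}
For every $g\geq1$ and every even integer $\delta\geq4$, there is a fully degenerate orbit closure of genus $g$ and dimension $\delta$ in which almost every differential is not the pull-back of a quadratic differential by a Belyi map.
\end{theorem}

Thus the construction of \cite{GH} gives loci of the largest possible dimension for their rigid set, but it does not give all the large ones. We do not know whether equality in Theorem \ref{thm:bound} characterizes Belyi loci when $\dim\cM>2$, nor whether the denominator in the first bound of Corollary \ref{cor:bound} can be replaced by $2g+1$.
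\par\medskip
The closest earlier constraints are the inequality $n\geq\max(2,2g-2)$ and a lower bound on the degree of pillow-tiled surfaces, both in \cite[Props.~4 and~5]{GH}. Neither involves $\dim\cM$. The second one is proved by counting the zeroes of a section given by a first derivative. We count instead the zeroes of a determinant of second derivatives, and the main work is to show that it does not vanish identically. For abelian differentials, degenerate spectra are classified in \cite{Mo,AN,Ap}. Apisa and Wright \cite{AW} classify the loci whose rank is at least $g/2+1$, and Yang \cite{Y} uses a second variation of periods on a fixed surface to compare rank and rel.
\par\medskip
A parallel problem is studied in complex dynamics, where one looks for constant Thurston pullback maps. There the Belyi construction is due to McMullen \cite{BEKP}, and Filom \cite{Fi} bounds the number of marked points in terms of the degree. Examples which are not of McMullen's type were found by Saenz \cite{Sa} and by Cui and Wang \cite{CW}. Our proof of Theorem \ref{thm:new} is built on Saenz's quartic map.

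\section{Background material}

\subsection{Strata and invariant loci}
Our quadratic differentials have at most simple poles and are not squares of abelian differentials. The points of $\Sigma$ are labelled, which changes neither dimensions nor exponents. We write $m_p\geq-1$ for the order of $q$ at $p\in\Sigma$, so the marked points are those with $m_p=0$. All dimensions are complex, and differentials are not taken up to scale.
\par\medskip
Let $\widehat X\to X$ be the double cover on which $q$ has a square root. The periods of this square root give local coordinates on $\cQ$, with values in the anti-invariant part of $\mathrm{H}^1(\widehat X,\widehat\Sigma;\C)$. We have
\begin{equation}\label{eq:dim}
\dim\cQ=2g-2+|\Sigma|=-\chi(X\setminus\Sigma).
\end{equation}
By the theorem of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM}, an orbit closure $\cM$ is a properly immersed connected suborbifold. In period coordinates it is locally a finite union of linear subspaces defined over $\R$, which we call \emph{branches}. If $T$ is such a subspace and $\sigma\in T^*$, we define $\bar\sigma\in T^*$ by $\bar\sigma(v)=\overline{\sigma(\bar v)}$.

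\subsection{Rigid sets}\label{ss:rigid}
By \cite[Prop.~3]{GH}, the exponents of $(X,q)$ vanish if and only if $X$ is constant along the Teichm\"uller disc of $q$. Applying this to a dense orbit, we see that $\cM$ is fully degenerate if and only if the empty set is rigid.
\par\medskip
Let $\mathcal S$ be a stratum of genus zero. Place three of its distinguished points at $0$, $1$ and $\infty$, and assume that none of the others is a marked point. (In \cite{GH} these three points are poles.) The Belyi locus attached to $\mathcal S$ and to a Belyi map $\pi$ is $\{(X,\pi^*q_0):q_0\in\mathcal S\}$, with $R=\pi^{-1}\{0,1,\infty\}$ included in $\Sigma$. Its dimension is $\dim\mathcal S$. Since the Euler characteristic is multiplicative in coverings, \eqref{eq:dim} gives
\[
2g-2+|R|=\deg\pi,\qquad \dim\cQ=\deg\pi\cdot\dim\mathcal S.
\]
Hence equality holds in Theorem \ref{thm:bound} for Belyi loci.
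\par\medskip
Until the end of \S\ref{ss:curves}, $\cM$ and $R$ are as in Theorem \ref{thm:bound}, and we put
\[
c=2g-2+|R|>0.
\]
A holomorphic family of pointed surfaces isomorphic to $(X,R)$ over a simply connected base is trivial, because its classifying map to Teichm\"uller space has discrete image. The trivialization is unique up to the finite group $\mathrm{Aut}(X,R)$.
\par\medskip
A branch of $\cM$ therefore gives a holomorphic family $q_v$ of differentials on the \emph{fixed} surface $X$, where the period vector $v$ runs through an open subset of $T$. The points of $R$ are fixed, the other points $p(v)$ of $\Sigma$ move holomorphically, and $q_{tv}=t^2q_v$ for $t$ close to $1$. Let $\partial_w$ denote the derivative in the direction $w\in T$. Then
\begin{equation}\label{eq:inj}
\partial_wq_v=0\quad\Longrightarrow\quad w=0.
\end{equation}
Indeed, the function $\partial_wq_v/q_v$ has polar part $-m_p\,dp(w)/(x-p)$ at $p$, and $m_p\neq0$ for $p\notin R$. So if $\partial_wq_v=0$, neither the differential nor the set $\Sigma$ moves at first order, and $w$ is the zero tangent vector to $\cQ$.

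\subsection{Teichm\"uller curves}\label{ss:cusps}
Assume that $\dim\cM=2$. Then $\cM$ is a closed orbit, and its Veech group is a lattice by Smillie's theorem (see \cite{SW}). For a suitably oriented real basis $(e_1,e_2)$ of $T$, the Teichm\"uller disc consists of differentials $q_\tau$ on $X$ with periods $e_1+\tau e_2$, where $\tau\in\HH$. A unimodular change of basis acts on $\tau$ by a homography and leaves the tensor $q_\tau\,\partial_\tau$ unchanged. Since $\mathrm{Aut}(X,R)$ is finite, there is a torsion-free subgroup $\Gamma$ of finite index in the projective Veech group such that
\[
q_{\gamma\tau}=\gamma'(\tau)\,q_\tau,\qquad p(\gamma\tau)=p(\tau)\qquad(\gamma\in\Gamma,\ p\in\Sigma).
\]
We write $C=\HH/\Gamma$, and $\overline C$ for its compactification.
\par\medskip
We need the usual description of the cusps, which goes back to \cite{Mas}. Put a cusp at $i\infty$, with local parameter $u=e^{2\pi i\tau/\ell}$. The horizontal direction is periodic. Replacing each cylinder by two half-infinite ones gives a stable pointed curve, with a quadratic differential which is nonzero on every component, and the family is recovered by plumbing the nodes. When we forget $\Sigma\setminus R$, one component is identified with $X$ and the others are contracted. Consequently:
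\begin{equation}\label{eq:cusp}
\begin{gathered}
\text{outside a finite subset of $X$, the function $q_\tau(x)$}\\
\text{is holomorphic in $(x,u)$ and nonzero at $u=0$.}
\end{gathered}
\end{equation}

\section{Loci over a fixed Riemann surface}

\subsection{The Hessian of the flat coordinate}
Fix a branch $T$ of $\cM$. We use the letter $x$ both for a point of $X$ and for a local coordinate, always independent of $v$. For $x\notin\Sigma$, let
\[
z(x,v)=\int_{p(v)}^x\sqrt{q_v},
\]
where the path starts at a point of $\Sigma$. This is a multivalued holomorphic function, and $q_v=z_x^2\,dx^2$. Any two determinations agree up to sign and up to the addition of a real linear form in $v$. We put
\[
\sigma(x,v)=d_vz(x,v)\in T^*.
\]
As $z$ is homogeneous of degree one in $v$, we have $z=\sigma(v)$, and $v$ lies in the kernel of the Hessian $d_v^2z$.

\begin{definition}
The Hessian field of $\cM$ at $v$ is
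\[
H=\frac{d_v^2z}{z_x}\,\frac{\partial}{\partial x}.
\]
\end{definition}

It depends neither on the determination of $z$ nor on the coordinate. It is thus a holomorphic vector field on $X\setminus\Sigma$ with values in $\mathrm{Sym}^2T^*$. For the stratum $\cQ(-1^4)$, the second derivative of $z$ is the one used by Manin to write the sixth Painlev\'e equation \cite{Man}.

\begin{lemma}\label{lem:poles}
The field $H$ is holomorphic and vanishes at each point of $R$. At a point $p$ of $\Sigma\setminus R$,
\[
H=\left(\frac{m_p}{2}\,\frac{dp\otimes dp}{x-p}+\text{holomorphic}\right)\frac{\partial}{\partial x}.
\]
\end{lemma}

\begin{proof}
Put $a=m_p/2$. Near $p$, one determination of $z$ is $(x-p(v))^{a+1}b(x,v)$, with $b$ holomorphic and nonvanishing. Hence
\begin{align*}
z_x&=(a+1)(x-p)^a\,\bigl(b+O(x-p)\bigr),\\
d_v^2z&=a(a+1)(x-p)^{a-1}\,b\;dp\otimes dp+O\bigl((x-p)^a\bigr).
\end{align*}
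This gives the formula. If $p\in R$, then $p$ is constant and $d_v^2z=(x-p)^{a+1}d_v^2b$.
\end{proof}

The action of $\mathrm{GL}^+(2;\R)$ gives a bound which is uniform on $\cM$.

\begin{lemma}\label{lem:schwarz}
Fix $x_0\in X\setminus R$ and a local coordinate at $x_0$. There is a constant $M$ such that, on every branch and for every $v$ with $x_0\notin\Sigma$,
\[
\bigl|(\sigma-\bar\sigma)(v)\bigr|\leq M\,|z_x|\qquad\text{at }(x_0,v).
\]
\end{lemma}

\begin{proof}
For $|t|<1$, apply the real linear map $\zeta\mapsto\zeta+t\bar\zeta$ to $q_v$. The resulting family of pointed surfaces $(X,R)$ is trivial, so we may regard the corresponding affine maps as homeomorphisms $f_t$ of $X$ fixing $R$, with $f_0=\mathrm{id}$. Then $t\mapsto f_t(x_0)$ is a holomorphic map from the unit disc to the hyperbolic surface $X\setminus R$. By the Schwarz lemma, its derivative $V$ at $0$ is bounded by a constant $M$ which depends only on $x_0$ and on the coordinate.
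\par\medskip
For small $t$ we have
\[
z\bigl(f_t(x_0),\,v+t\bar v\bigr)=z(x_0,v)+t\,\overline{z(x_0,v)}.
\]
Differentiating gives $z_xV=\overline{\sigma(v)}-\sigma(\bar v)$. The right-hand side is the conjugate of $(\sigma-\bar\sigma)(v)$.
\end{proof}

To use this bound we must follow certain lines of $T$ to infinity. The next lemma will allow us to do so.

\begin{lemma}\label{lem:rational}
For $s$ near $0$, let $q_s$ be a holomorphic family of quadratic differentials on $X$ with at most $n$ poles, all simple and distinct from $x_0$. Assume that every Taylor coefficient of $q_s$ at $x_0$ is a rational function of $s$. Then the family extends to a rational section of the pull-back of $K_X^2$ to $X\times\PP^1$.
\end{lemma}

\begin{proof}
Choose a nonconstant meromorphic function $h$ on $X$ which is finite at $x_0$, and let $D$ be its polar divisor. Consider the equation
\[
P(h)\,q_s=\psi,
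\]
whose unknowns are a polynomial $P$ of degree at most $n$ and an element $\psi$ of $\mathrm{H}^0(X,K_X^2(nD))$. For each small $s$ it has a nonzero solution: take for $P(h)$ the product of the $h-h(p)$ over the poles $p$ of $q_s$ outside $D$.
\par\medskip
By expanding at $x_0$, we turn the equation into a linear system in finitely many unknowns, with coefficients in $\C(s)$. Its maximal minors vanish for all small $s$, hence identically. So it has a nonzero solution $(P_s,\psi_s)$ over $\C(s)$. Necessarily $P_s\neq0$, and $q_s=\psi_s/P_s(h)$.
\end{proof}

We come to the main step.

\begin{proposition}\label{prop:rank}
The generic rank of $d_v^2z$ is $\dim\cM-1$.
\end{proposition}

\begin{proof}
Let $\rho$ be the generic rank. We know that $\rho\leq\dim T-1$. Assume that $\rho\leq\dim T-2$, and let $B$ be a small polydisc of pairs $(x,v)$ on which the rank is $\rho$.
\par\medskip
\noindent\emph{Step 1: the fibres of $\sigma$ are linear.} This is the classical argument for degenerate Gauss maps \cite{GrHa}, with $x$ as a parameter. The map $(x,v)\mapsto(x,\sigma(x,v))$ has constant rank $\rho+1$. After shrinking $B$, we can write
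\[
\sigma(x,v)=\Phi\bigl(x,y(x,v)\bigr),\qquad y=(y_1,\dots,y_\rho),
\]
where $y(x,\cdot)$ is a submersion and $\Phi(x,\cdot)$ is an immersion into $T^*$. Differentiate the identity $z=\Phi(x,y)(v)$ with respect to $v$. This gives $\sum_i\Phi_{y_i}(v)\,d_vy_i=0$, and so
\begin{equation}\label{eq:crit}
\Phi_{y_i}\bigl(x,y(x,v)\bigr)(v)=0\qquad(1\leq i\leq\rho).
\end{equation}
Thus a fibre of $y(x,\cdot)$ lies in the linear space
\[
L(x,y)=\bigcap_i\ker\Phi_{y_i}(x,y).
\]
Both have codimension $\rho$, so the fibre is open in $L(x,y)$. From \eqref{eq:crit} we also get
\begin{equation}\label{eq:zx}
z_x=\Phi_x(x,y)(v).
\end{equation}
Since $z_x\neq0$, the form $\Phi_x$ is nonzero on $L$. As $\dim L\geq2$, the spaces $L\cap\ker\Phi_x$ form a holomorphic vector bundle of positive rank on $B$. Shrinking $B$ again, we choose a nowhere vanishing holomorphic section $w\colon B\to T$ of this bundle.
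\par\medskip
Fix $b=(x_0,v_0)\in B$, and put $y_0=y(b)$ and $v_s=v_0+s\,w(b)$. For small $s$ we have $y(x_0,v_s)=y_0$. Together with \eqref{eq:zx}, this yields
\begin{equation}\label{eq:const}
\sigma(x_0,v_s)=\sigma(b),\qquad z_x(x_0,v_s)=z_x(b).
\end{equation}
\par\medskip
\noindent\emph{Step 2: the family $q_{v_s}$ is rational in $s$.} Let $A(x,y,v)$ be the matrix with entries $\Phi_{y_iy_j}(x,y)(v)$. Differentiating \eqref{eq:crit} in $v$ gives $\sum_jA_{ij}\,d_vy_j=-\Phi_{y_i}$. The forms $\Phi_{y_i}$ are independent, so $A$ is invertible when $y=y(x,v)$. Differentiating \eqref{eq:crit} in $x$ gives
\[
\partial_xy_i=-\sum_j(A^{-1})_{ij}\,\Phi_{xy_j}(v).
\]
By induction on $k$, we obtain $\partial_x^kz=Z_k\bigl(x,y(x,v),v\bigr)$, where $Z_k$ is a polynomial in $v$, with coefficients holomorphic in $(x,y)$, divided by a power of $\det A$. Along our line, $(x,y)=(x_0,y_0)$ is constant. Hence all the Taylor coefficients of $q_{v_s}=z_x^2dx^2$ at $x_0$ are rational in $s$. By Lemma \ref{lem:rational}, the family extends to a rational family $q_s$.
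\par\medskip
\noindent\emph{Step 3: continuation to infinity.} There is a finite set $E\subset\C$ outside which $q_s$ is defined and nonzero, and the points of $\operatorname{div}(q_s)\cup R$ move holomorphically, with constant orders, without meeting each other or $x_0$. Take a path in $\C\setminus E$ starting near $0$. Along this path $q_s$ stays in $\cQ$, and its period vector remains $v_s$ by analytic continuation.
\par\medskip
The branch $T$ can be followed along the path. Suppose indeed that this has been done up to a point $s_1$, excluded. Since $\cM$ is closed, it contains $q_{s_1}$. Near this point $\cM$ is a finite union of branches, and one of them continues the branch we were following. By the identity theorem, it contains $q_s$ for all $s$ near $s_1$.
\par\medskip
As $x_0$ never meets $\Sigma$, the germ of $z$ at $(x_0,v_s)$ also continues along the path, and the identities \eqref{eq:const} persist. Lemma \ref{lem:schwarz} now gives
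\[
\bigl|\bigl(\sigma(b)-\overline{\sigma(b)}\bigr)\bigl(v_0+s\,w(b)\bigr)\bigr|\leq M\,|z_x(b)|\qquad(s\in\C\setminus E).
\]
Letting $s$ tend to infinity, we get
\begin{equation}\label{eq:real}
\bigl(\sigma(b)-\overline{\sigma(b)}\bigr)\bigl(w(b)\bigr)=0\qquad\text{for every }b\in B.
\end{equation}
\par\medskip
\noindent\emph{Step 4: polarization.} The function
\[
(b,b')\longmapsto\bigl(\sigma(b)-\overline{\sigma(b')}\bigr)\bigl(w(b)\bigr)
\]
is holomorphic in $b$ and antiholomorphic in $b'$. It vanishes on the diagonal by \eqref{eq:real}, hence on $B\times B$. Fix $b$ and put $w_0=\overline{w(b)}$, a nonzero vector of $T$. Then $\partial_{w_0}z(b')=\sigma(b')(w_0)$ does not depend on $b'$. Differentiating in $x$, we find that $\partial_{w_0}q_v$ vanishes on an open subset of $X$, and therefore everywhere. This contradicts \eqref{eq:inj}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:bound}]
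Put $r=\dim\cM-1$. Take a generic $v$ and a complement $T'$ of $\C v$ in $T$. By Proposition \ref{prop:rank}, the determinant $\Delta$ of $H$ in a basis of $T'$ is a nonzero meromorphic section of $K_X^{-r}$.
\par\medskip
By Lemma \ref{lem:poles}, $\Delta$ vanishes to order at least $r$ at each point of $R$. At a point $p$ of $\Sigma\setminus R$, choose a basis of $T'$ such that $dp$ kills all its vectors except possibly the first. At most one entry of the matrix of $H$ then has a pole at $p$, and this pole is simple. A change of basis multiplies $\Delta$ by a constant, so $\Delta$ has at most a simple pole at $p$. It has no other pole. Comparing degrees,
\[
r\,(2-2g)\geq r\,|R|-|\Sigma\setminus R|.
\]
This says that $|\Sigma\setminus R|\geq cr$. By \eqref{eq:dim}, $\dim\cQ=c+|\Sigma\setminus R|\geq c\,\dim\cM$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
If $g\geq2$, take $R=\varnothing$. The zeroes have total order $4g-4+n$, so $\dim\cQ\leq6g-6+2n$. Both bounds follow.
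\par\medskip
If $g=1$, any single point $p_0$ of $\Sigma$ is rigid, and we take $R=\{p_0\}$. Let $dx$ be a holomorphic form on $X$. We have $\sum_pm_p=0$. The residue theorem, applied to the one-forms $(\partial_wq/q)\,dx$ and $H\,dx^2$, gives
\[
\sum_pm_p\,dp=0,\qquad\sum_pm_p\,dp\otimes dp=0.
\]
Hence the image of the map
\[
T\oplus\C\to\C^\Sigma,\qquad(w,t)\mapsto\bigl(dp(w)+t\bigr)_{p\in\Sigma}
\]
is isotropic for the nondegenerate quadratic form $\sum_pm_pu_p^2$. If $(w,t)$ is in the kernel, then $t=0$ because $dp_0=0$. So $\partial_wq/q$ has no pole and is constant, and $w\in\C v$ by \eqref{eq:inj}. The image therefore has dimension $\dim\cM$, and $2\dim\cM\leq|\Sigma|=\dim\cQ$.
\end{proof}

\subsection{Extremal Teichm\"uller curves}\label{ss:curves}
The following result completes the proof of Theorem \ref{thm:bound}.

\begin{proposition}\label{prop:equality}
Assume that $\dim\cM=2$ and $\dim\cQ=2c$. Then there is a Belyi map $\pi$ such that $R=\pi^{-1}\{0,1,\infty\}$ and $\cM=\pi^*\cQ(-1^4)$.
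\end{proposition}

\begin{proof}
We use the notation of \S\ref{ss:cusps}, and denote $\partial_\tau$ by a dot. By hypothesis $\Sigma\setminus R$ has $c$ points. All sums below are taken over these points.
\par\medskip
\noindent\emph{Step 1: the moving points are poles.} Each $p$ is a holomorphic map from $C$ to the hyperbolic surface $X\setminus R$, so it extends to $\overline C$. Let $d_p\geq0$ be its degree. The Riemann--Hurwitz formula gives $c\,d_p\leq-\chi(C)$, with equality only if $p\colon C\to X\setminus R$ is a finite unramified covering.
\par\medskip
For generic $x$, the expression $q_\tau(x)\,\partial_\tau$ defines a meromorphic vector field on $\overline C$. It has a simple zero at each cusp by \eqref{eq:cusp}. It has order $m_p$ at each of the $d_p$ points where $p=x$, and no other zero or pole. Therefore
\[
-\chi(C)=\sum(-m_p)\,d_p\leq\sum d_p\leq-\chi(C).
\]
So every $p\colon C\to X\setminus R$ is an unramified covering, and every $m_p$ equals $-1$.
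\par\medskip
\noindent\emph{Step 2: they move in a pencil.} Let $\xi_\tau=H(e_2,e_2)=(\ddot z/z_x)\,\partial_x$ and $\omega=\sqrt{q_\tau}$. By definition,
\begin{equation}\label{eq:second}
\ddot\omega=d\bigl(\omega(\xi_\tau)\bigr).
\end{equation}
As $\dot p\neq0$, Lemma \ref{lem:poles} shows that $\xi_\tau\neq0$. Counting degrees, we see that its divisor is exactly $R-\sum p(\tau)$. The divisor of the cubic differential $q_\tau/\xi_\tau$ is thus independent of $\tau$, and we can write
\[
q_\tau/\xi_\tau=k(\tau)\,\kappa
\]
with $\kappa$ fixed and $k$ holomorphic and nonvanishing. The one-form $\alpha_\tau=\kappa/q_\tau$ has divisor $\sum p(\tau)-R$. Consider the holomorphic map
\[
\Psi=k\;\alpha\wedge\dot\alpha\colon\HH\longrightarrow{\textstyle\bigwedge^2}\,\mathrm{H}^0(X,K_X(R)).
\]
Since $\mathrm{H}^0(X,K_X^{-1}(-R))=0$, the field $\xi_\tau$ is determined by its polar parts. So $\xi_\tau\,d\tau^2$ is invariant under $\Gamma$ and under unimodular changes of basis, as is $q_\tau\,\partial_\tau$. The same then holds for $k\,d\tau^{-3}$, for $\alpha\,d\tau$, for $\alpha\wedge\dot\alpha\,d\tau^3$, and finally for $\Psi$.
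\par\medskip
We claim that $\Psi$ is bounded at each cusp. Put the cusp at $i\infty$ and take a generic point $x$. By \eqref{eq:cusp}, $\omega(x)$ is a holomorphic function of $u$ which is nonzero at $0$. In particular $\alpha(x)$ is bounded. Moreover $\dot\omega(x)=O(|\ddot\omega(x)|)$, because $\partial_\tau$ is a constant multiple of $u\,\partial_u$. By \eqref{eq:second}, we have $k\,\ddot\omega=d(\omega^3/\kappa)$, which is bounded at $x$. Hence $k\,\dot\alpha=-2\alpha\,k\,\dot\omega/\omega$ is bounded at $x$. Finitely many such evaluations determine an element of $\mathrm{H}^0(X,K_X(R))$, so $\alpha$ and $k\,\dot\alpha$ are bounded. This proves the claim.
\par\medskip
It follows that $\Psi$ is constant. It is nonzero because the divisor of $\alpha_\tau$ moves. Thus all the forms $\alpha_\tau$ lie in one plane, and the divisors $\sum p(\tau)$ belong to a pencil. This pencil has no base point, as no $p$ is constant. It defines a map $\pi\colon X\to\PP^1$ of degree $c$, and $\sum p(\tau)$ is the fibre over a point $t(\tau)$.
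\par\medskip
By Step 1, every point of $X\setminus R$ lies in one of these fibres, which are reduced and disjoint from $R$. So $R$ is a union of fibres and $\pi$ is unramified outside $R$. Comparing Euler characteristics gives $c=c\,(|\pi(R)|-2)$. We may therefore assume that $\pi(R)=\{0,1,\infty\}$.
\par\medskip
\noindent\emph{Step 3: the differentials descend.} The forms $\alpha_\tau$ and $1/\xi_\tau$ have the same divisor as
\[
\pi^*\,\frac{(\zeta-t(\tau))\,d\zeta}{\zeta(\zeta-1)},
\]
so both are pull-backs by $\pi$. Hence $q_\tau=\varphi\cdot\pi^*q^0_\tau$, where $q^0_\tau$ is meromorphic on $\PP^1$ and the function $\varphi=\kappa/(d\pi)^3$ does not depend on $\tau$. Substituting $\omega=\sqrt\varphi\;\omega^0$ in \eqref{eq:second} gives
\[
\frac12\,\frac{d\varphi}{\varphi}(\xi_\tau)=\frac{\ddot\omega^0-d\bigl(\omega^0(\xi_\tau)\bigr)}{\omega^0}.
\]
The right-hand side is a function of $\pi$, so $d\varphi/\varphi$ is a pull-back. Consequently $\varphi^c$ is a constant multiple of the pull-back of the norm of $\varphi$. The values of $\varphi$ on two local sheets of $\pi$ thus differ by a constant root of unity $\theta$.
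\par\medskip
Take a saddle connection, project it to $\PP^1$, and lift the projection to any other sheet. Since $\Sigma=\pi^{-1}\{0,1,\infty,t(\tau)\}$, we obtain two paths with endpoints in $\Sigma$. Their periods are nonzero affine functions of $\tau$ with real coefficients, and the square of their ratio is the constant $\theta$. So $\theta$ is positive, and $\theta=1$.
\par\medskip
Hence $\varphi$ is a function of $\pi$, and $q_\tau$ is the pull-back of a differential on $\PP^1$. This differential has finite area and no singularity outside $\{0,1,\infty,t(\tau)\}$, so it lies in $\cQ(-1^4)$. As this stratum is a single orbit, the proposition follows.
\end{proof}

\subsection{Construction of new invariant loci}
We now prove Theorem \ref{thm:new}. Our starting point is the map of Saenz (\cite[App.~D]{Sa}, see also \cite[\S4.1]{CW}):
\[
S(\zeta)=\frac{\zeta^3(2-\zeta)}{2\zeta-1},\qquad S'(\zeta)=-\frac{6\,\zeta^2(\zeta-1)^2}{(2\zeta-1)^2}.
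\]
Its critical points are $0$, $1$ and $\infty$. They are fixed and have local degree $3$. The monodromy group is transitive and generated by $3$-cycles, so it is the alternating group $\mathfrak A_4$, which is $2$-transitive.
\par\medskip
For $t\notin\{0,1,\infty\}$, the fibre $S^{-1}(t)$ is the set of roots of
\[
\zeta^4-2\zeta^3+2t\zeta-t.
\]
The quadratic invariant $12a_0a_4-3a_1a_3+a_2^2$ of this quartic is $-12t+12t=0$. The cross-ratio of the four roots is therefore a primitive sixth root of unity, and it is locally constant in $t$.
\par\medskip
Put $d=2g+1$, and consider the permutations $\mu=(1\,2\,\cdots\,d)$ and $\nu=(1\,2)$. Then $\nu\mu$ is a $(d-1)$-cycle and $\mu^{-2}$ is a $d$-cycle. The four permutations
\[
\nu,\quad\nu\mu,\quad\mu,\quad\mu^{-2}
\]
have product $1$ and generate $\mathfrak S_d$. They define a covering $\varpi\colon X\to\PP^1$ of degree $d$, branched over the four points of $S^{-1}(t)$. Its total ramification is $1+(d-2)+2(d-1)=3d-3$, so $X$ has genus $g$. The composite
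\[
f=S\circ\varpi
\]
is branched exactly over $0$, $1$, $\infty$ and $t$.

\begin{lemma}\label{lem:factor}
If $f$ is a rational function of a map $\beta\colon X\to\PP^1$, then $\beta$ has four branch values.
\end{lemma}

\begin{proof}
Since $\mathfrak S_d$ is primitive, the field $\C(\varpi,\beta)$ is either $\C(\varpi)$ or $\C(X)$. In the first case, $\C(f)\subset\C(\beta)\subset\C(\varpi)$. As $\mathfrak A_4$ is primitive, $\beta$ is then equal to $f$ or to $\varpi$ up to a homography, and both maps have four branch values.
\par\medskip
Let us exclude the second case. A generic fibre of $f$ near $t$ is the union of four fibres $F_1,\dots,F_4$ of $\varpi$, and $\beta$ is injective on each of them. A small loop $\gamma$ around $t$ preserves each $F_i$. We number them so that $\gamma$ acts on $F_1$ as a transposition and on $F_3$ as a $d$-cycle.
\par\medskip
As $g\geq1$, the degree of $\beta$ is at least $2$. So $\beta$ identifies two points of our fibre, which must lie in different sets $F_i$. The monodromy of $f$ permutes the fibres of $\beta$ and is $2$-transitive on the $F_i$. We can therefore find $x\in F_1$ and $x'\in F_3$ with $\beta(x)=\beta(x')$. Since $\gamma^2$ fixes $x$, we get $\beta(\gamma^2x')=\beta(x')$. But $\gamma^2x'$ is a point of $F_3$ different from $x'$, because $d\geq3$. This is a contradiction.
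\end{proof}

Let $k\geq5$ and $\mathcal S=\cQ(1^{k-4},-1^k)$. This stratum has genus zero and dimension $2k-6$. For $q_0\in\mathcal S$, the double cover $(\widehat X_0,\omega_0)$ is hyperelliptic of genus $k-3\geq2$, and the absolute periods of $\omega_0$ are local coordinates on $\mathcal S$.

\begin{lemma}\label{lem:generic}
Assume that the $2k-6$ periods of $\omega_0$ on a homology basis are linearly independent over $\Q$. If $f^*q_0=\beta^*q_1$ for some map $\beta\colon X\to\PP^1$ and some meromorphic quadratic differential $q_1$, then $f$ is a rational function of $\beta$.
\end{lemma}

\begin{proof}
The differential $q_1$ has finite area. Let $(\widehat X_1,\omega_1)$ be its double cover. The double cover $\widehat X$ of $f^*q_0$ is connected, since this differential has simple poles. The maps $f$ and $\beta$ lift to $\hat f\colon\widehat X\to\widehat X_0$ and $\hat\beta\colon\widehat X\to\widehat X_1$, with $\hat f^*\omega_0=\hat\beta^*\omega_1$. The subspace
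\[
\bigl\{\eta\in\mathrm{H}^1(\widehat X_0,\C)\ :\ \hat f^*\eta\in\hat\beta^*\mathrm{H}^1(\widehat X_1,\C)\bigr\}
\]
is defined over $\Q$ and contains the class of $\omega_0$. By our assumption, it is the whole space.
\par\medskip
Pull-backs respect the Hodge decomposition. So for every holomorphic form $\eta$ on $\widehat X_0$, the form $\hat f^*\eta$ comes from a holomorphic form on $\widehat X_1$. Now the coordinate of the sphere, seen on $\widehat X_0$, is a ratio of two holomorphic forms. A ratio of two holomorphic forms on $\widehat X_1$ descends to $\PP^1$, since both are anti-invariant. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
Choose $k$ with $2k-6=\delta$, and normalize the first four poles of $q_0\in\mathcal S$ to be $0$, $1$, $\infty$ and $t$. Deforming $f$ together with its branch value $t$, we obtain a connected finite cover of $\mathcal S$ which parametrizes pairs $(f,q_0)$. This is the usual covering construction: the map $(f,q_0)\mapsto f^*q_0$ is proper, equivariant, and linear and injective in period coordinates. Its image $\cM$ is an orbit closure of dimension $\delta$.
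\par\medskip
During the deformation, $S$ does not change, and $\varpi$ follows its branch set $S^{-1}(t)$. The cross-ratio of this set is constant, so $X$ is constant. By \S\ref{ss:rigid}, $\cM$ is fully degenerate.
\par\medskip
Almost every $q_0$ satisfies the hypothesis of Lemma \ref{lem:generic}. For such a $q_0$, Lemmas \ref{lem:factor} and \ref{lem:generic} show that $f^*q_0$ is not a pull-back by a Belyi map.
\end{proof}

We conclude with the examples announced after Corollary \ref{cor:bound}, which use the cyclic covers of \cite{FMZ,GH}. Let $d=2g+1$, and let $X$ be the Riemann surface of $\eta^d=\zeta(\zeta-1)$. It has genus $g$, and $\zeta$ is a Belyi map of degree $d$, totally ramified over its three branch values. For $k\geq4$, pull back $\cQ(1^{k-4},-1^k)$ with three poles placed at $0$, $1$ and $\infty$. We get a fully degenerate locus $\cM$ of dimension $2k-6$ in
\[
\cQ=\cQ\bigl((d-2)^3,\,1^{d(k-4)},\,-1^{d(k-3)}\bigr).
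\]
Here $\dim\cQ=d\,(2k-6)$ and $n=d\,(k-3)$, so that
\[
\dim\cM=\frac{\dim\cQ}{2g+1}=\frac{n}{g+\frac12}.
\]
If moreover $3\dim\cM<2g-2$, then $\dim\cQ/(2g-2)<\dim\cM+1$. In that range, Corollary \ref{cor:bound} shows that $\cM$ has the largest dimension among all the fully degenerate loci of its stratum.

\end{document}
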